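\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\sD}{\mathsf D}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\title{Homogenization of degenerate stable-like operators\\ under the optimal moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study symmetric $\al$-stable-like processes on $\R^d$ whose spectral measure $\mu(x;\theta)$ is a stationary ergodic random field. The measure may be singular and need not satisfy a deterministic ellipticity bound. Its degeneracy is measured by an affine invariant determinant $D(\mu)$. We prove a quenched invariance principle under the condition that $D(\mu)^{-d}$ is integrable, in the plane for every $\al\in(0,2)$ and in every dimension for $\al=1$. The exponent $d$ cannot be lowered. In the plane we also find all $p$ for which the Aleksandrov--Krylov estimate in $L^p$ holds without ellipticity: they are $p\ge2$ when $\al>1$, and $p>2/\al$ when $\al\le1$. Moments of these orders give locally uniform homogenization of the associated integro-differential equations. The planar results rest on a quadratic form of Lorentzian signature on spectral measures.
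\end{abstract}

\section{Introduction}

This paper concerns the homogenization of stable-like operators in non-divergence form whose random coefficients may degenerate. Let $d\ge2$, $\al\in(0,2)$, and let $S$ be the unit sphere of $\R^d$. For $e\in S$ and a finite measure $\mu\ge0$ on $S$, the \emph{spectral measure}, put
\[
\cL_eu(x):=c_\al\int_0^\infty\frac{u(x+se)+u(x-se)-2u(x)}{s^{1+\al}}\,ds,\qquad L_\mu:=\int_S\cL_e\,\mu(de).
\]
The constant $c_\al$ is chosen so that $-L_\mu$ has the symbol $q_\mu(\xi):=\int_S|\xi\cdot e|^\al\mu(de)$. Every symmetric $\al$-stable generator has this form. We write $|\mu|:=\mu(S)$ and define the \emph{determinant} of $\mu$ by
\begin{equation}\label{det}
D(\mu):=\inf_{\det A=1}\int_S|Ae|^\al\,\mu(de).
\end{equation}
For $\al=2$ this formula would give $d(\det a)^{1/d}$, where $a=\int e\otimes e\,\mu(de)$.

Let $(\Theta,\mathcal H,m)$ be a probability space with a jointly measurable, measure preserving, ergodic action $(\tau_x)_{x\in\R^d}$. Given a random spectral measure $\mu(\theta)$, set $\mu(x;\theta):=\mu(\tau_x\theta)$ and $L^\theta u(x):=L_{\mu(x;\theta)}u(x)$. We make two standing assumptions.

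\begin{hypothesis}\label{H1}
For every $\theta$ the map $x\mapsto\mu(x;\theta)$ is weakly continuous, and $|\mu(x;\theta)|\le1$ and $D(\mu(x;\theta))>0$ for all $x$.
\end{hypothesis}

\begin{hypothesis}\label{H2}
For every $\theta$ the martingale problem for $(L^\theta,C_c^\infty(\R^d))$ is well-posed on the Skorokhod space $\mathcal D$.
\end{hypothesis}

For example, consider the equation $dX_t=\sigma(X_{t-};\theta)\,dZ_t$. Here $Z$ is any non-degenerate symmetric stable process, possibly with independent coordinates, and $\sigma$ is stationary, bounded, invertible and locally Lipschitz. Both hypotheses hold after a constant change of time (see \cite{Ku}), and $D(\mu)$ is a constant multiple of $|\det\sigma|^{\al/d}$.

Denote by $X^{x;\theta}$ the process generated by $L^\theta$ and started at $x$, and let $X^{\eps,x;\theta}_t:=\eps X^{x/\eps;\theta}_{t\eps^{-\al}}$. Our main result is the following.

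\begin{thm}\label{main}
Suppose that $d=2$ or $\al=1$, and that
\begin{equation}\label{mom}
\int_\Theta D(\mu)^{-d}\,dm<\infty .
\end{equation}
Then for $m$-a.e.\ $\theta$ the laws of $X^{\eps,0;\theta}$ converge weakly in $\mathcal D$, as $\eps\downarrow0$, to the law of the non-degenerate stable process with spectral measure $\bar\mu:=\int_\Theta\mu\,\Phi\,dm$. Here $\Phi$ is the unique invariant density of the environment process, and $\Phi>0$ $m$-a.e.
\end{thm}

In the example, \eqref{mom} says that $|\det\sigma|^{-\al}$ is integrable.

Convergence from all starting points at once can require more. When $d=2$ we call $p<\infty$ \emph{admissible} if
\[
p\ge2\ \text{ in the case }\al>1,\qquad p>2/\al\ \text{ in the case }\al\le1 .
\]

\begin{thm}\label{unif}
Let $d=2$ and suppose that $D(\mu)^{-p}\in L^1(m)$ for an admissible $p$. Then for $m$-a.e.\ $\theta$, and whenever $x_\eps\to x$, the laws of $X^{\eps,x_\eps;\theta}$ converge to the law of the above stable process started at $x$.
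\end{thm}

In analytic terms, let $f$ be bounded and continuous. The function $u_\eps(t,x):=\E f(X^{\eps,x;\theta}_t)$ is the probabilistic solution of $\partial_tu_\eps=L_{\mu(x/\eps;\theta)}u_\eps$ with initial datum $f$. By Theorem \ref{unif}, almost surely it converges locally uniformly to the solution of $\partial_t\bar u=L_{\bar\mu}\bar u$ with the same datum.

The exponents in both theorems are optimal.

\begin{proposition}\label{opt}
There are media satisfying Hypotheses \ref{H1} and \ref{H2} with the following properties.
\begin{enumerate}
\item[(i)] For any $d\ge2$ and $\al\in(0,2)$: $D(\mu)^{-p}\in L^1(m)$ for all $p<d$, but $X^{\eps,0;\theta}$ tends to the zero process for a.e.\ $\theta$.
\item[(ii)] For $d=2$, $\al\le1$ and any given $p<2/\al$: $D(\mu)^{-p}\in L^1(m)$, but the conclusion of Theorem \ref{unif} fails for a.e.\ $\theta$.
\end{enumerate}
\end{proposition}

Theorem \ref{unif} comes from an estimate that involves no random medium. A \emph{controlled stable process} is an adapted c\`adl\`ag process $X$, together with progressively measurable spectral measures $\mu_t$, such that $\Lambda_t:=\int_0^t|\mu_s|\,ds$ is finite and
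\[
\phi(X_t)-\int_0^tL_{\mu_s}\phi(X_s)\,ds
\]
is a local martingale for every $\phi\in C_b^2(\R^d)$. No other bound on $\mu_t$ is imposed. We write $\zeta_U$ for the exit time of $X$ from an open set $U$.

\begin{thm}\label{aleks}
Let $d=2$ and $1\le p<\infty$. The estimate
\begin{equation}\label{AK}
\E\int_0^{\zeta_{\mathcal E}}D(\mu_t)f(X_t)\,dt\le C(\al,p)\,|\mathcal E|^{\al/2-1/p}\,\|f\|_{L^p(\mathcal E)}
\end{equation}
holds for all controlled stable processes, all open ellipses $\mathcal E$ and all Borel $f\ge0$ if and only if $p$ is admissible.
\end{thm}

So for $\al>1$ Aleksandrov's exponent $p=d$ remains valid in the plane. Corollary \ref{abp} states the corresponding maximum principle.

We do not settle the case $d\ge3$, $\al\ne1$. We expect Theorem \ref{main} to hold there too. The only step of the proof that is missing in that case is Proposition \ref{avg}.

\subsection*{Context}

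Papanicolaou and Varadhan \cite{PV} homogenized non-divergence diffusions in ergodic media by means of Aleksandrov's estimate \cite{Al}, whose probabilistic form is due to Krylov \cite{Kr}. That estimate depends on the coefficients only through their determinant. This made it possible to replace uniform ellipticity by moment conditions; see Guo and Zeitouni \cite{GZ}, and Armstrong and Smart \cite{AS}.

For non-local operators, Guillen and Schwab \cite{GS} proved an integral estimate for the kernels $\langle a(x)z,z\rangle|z|^{-d-2-\al}$. Its right-hand side contains both the $L^d$ and the $L^\infty$ norm, and Kitano \cite{Ki} removed the latter. Schwab \cite{Sc} used the estimate of \cite{GS} to homogenize nonlinear equations. Klimsiak, Komorowski and Marino \cite{KKM} used it to prove a quenched invariance principle for these kernels, and their paper is our starting point.

The operators of \cite{KKM} correspond to $\mu(de)=c\langle ae,e\rangle\,de$. They are uniformly elliptic, because $q_\mu(\xi)\ge c\operatorname{Tr}(a)|\xi|^\al$, so \eqref{mom} is automatic for them. Chen, Chen, Kumagai and Wang \cite{CCKW} treat long range balanced walks in independent environments. Jiang and Xu \cite{JX} recently showed that integral estimates fail for general kernels that are merely comparable to $|z|^{-d-\al}$. Some structure, such as the homogeneity assumed here, is therefore needed. The infimum in \eqref{det} is dual to the one that defines the fractional Monge--Amp\`ere operator of Caffarelli and Charro \cite{CC}.

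\subsection*{On the method of proof and the organization of the paper}

Section \ref{s2} fixes the notation and reduces homogenization to an ergodic theorem, as in \cite{PV,KKM}. Section \ref{s3} contains the main estimate, an $L^d$ bound on occupation times for processes with a spread out initial law.

In the plane we use the form $Q(\mu,\mu')=\iint|e\wedge e'|^\al\mu(de)\mu'(de')$. It has only one positive direction, by an expansion in the style of Schoenberg \cite{Sb}. The adjoint equation makes each Fourier coefficient of an occupation measure $Q$-orthogonal to a positive measure, up to a source term. Parseval's identity then gives an $L^2$ bound. This is a non-local relative of the classical $L^2$ identities for planar Hessians \cite{Ta} and of Serre's compensated integrability \cite{Se}. For $\al=1$ we use instead the polynomials built by Guth \cite{Gu} for the multilinear Kakeya inequality.

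The invariant density is constructed in Section \ref{s4}, which completes the proof of Theorem \ref{main}. Section \ref{s5} proves Theorem \ref{unif} and the estimate \eqref{AK}. The truncation argument there is modelled on those of De Giorgi and Ko\l odziej \cite{Ko}. The counterexamples are collected in the Appendix.

\section{General setup and notation}\label{s2}

\subsection{Generalities}

We write $B(x,r)$ for open balls, $B_r:=B(0,r)$, and $|E|$ for Lebesgue measure. The constants $c,C>0$ depend only on $d$, $\al$ and the exponents that appear in the statements.

For an invertible matrix $A$, let $\mu^A$ be the image of $|Ae|^\al\mu(de)$ under $e\mapsto Ae/|Ae|$. Then
\begin{equation}\label{aff}
L_\mu(\phi\circ A)=(L_{\mu^A}\phi)\circ A,\qquad D(\mu^A)=|\det A|^{\al/d}D(\mu).
\end{equation}
A matrix of determinant one has a singular value at least one. Hence
\begin{equation}\label{lam}
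\min_{|\xi|=1}q_\mu(\xi)\le D(\mu)\le|\mu| .
\end{equation}
If the minimum vanishes, then $\mu$ is carried by a hyperplane and $D(\mu)=0$. The minimum is weakly continuous in $\mu$. Under Hypothesis \ref{H1}, the function $D(\mu(\cdot;\theta))$ is therefore bounded below on compact sets.

\subsection{Controlled stable processes}

Let $\zeta:=\zeta_{B_1}$. The function $\phi(x)=-\sum_i\cos x_i$ satisfies $\cL_e\phi=\sum_i|e_i|^\al\cos x_i\ge\cos1$ on $B_1$. Optional stopping gives
\begin{equation}\label{clock}
\E\Lambda_\zeta\le C .
\end{equation}
Thus Dynkin's formula holds at the times $t\wedge\zeta$ for $\phi\in C_b^2$. Applying it to increasing truncations of $\log(2+|x|^2)$, we get
\begin{equation}\label{log}
\sup_t\E\log(2+|X_{t\wedge\zeta}|)\le C\qquad\text{if }X_0\in B_1.
\end{equation}
By approximation and dominated convergence, Dynkin's formula extends to continuous functions of at most logarithmic growth that are $C^2$ near the closure of the bounded set in which the process is stopped.

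Finally, let $X_0=x$. Testing with a rescaled smooth function that vanishes at $x$ and equals one outside $B(x,r)$, we obtain
\begin{equation}\label{exit}
\bbP\big(\zeta_{B(x,r)}\le t\big)\le Cr^{-\al}\,\E\Lambda_{t\wedge\zeta_{B(x,r)}} .
\end{equation}

\subsection{Occupation measures}

Let $\T^2:=\R^2/2\pi\mathbb Z^2$, and let $M\ge0$ be a finite measure on $\T^2\times S$. Denote its marginal on $\T^2$ by $|M|$. Disintegrate $M=|M|(dx)\,a_x(de)$ and define the measure
\[
\sD_M(dx):=D(a_x)\,|M|(dx).
\]
The infimum in \eqref{det} can be restricted to a countable set of matrices. Hence $\sD_M$ is the largest measure lying below all the measures $\int_S|Ae|^\al M(\cdot,de)$ with $\det A=1$. It follows that $\sD_M$ is monotone in $M$, and that
\begin{equation}\label{moll}
\rho*\sD_M\le\sD_{\rho*M}
\end{equation}
for any mollifier $\rho\ge0$ acting in $x$. It also follows that, if $M=\E\int_0^\infty w_t\,\delta_{X_t}\otimes\mu_t\,dt$ with $w_t\ge0$ and $X$ taken modulo $2\pi\mathbb Z^2$, then
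\begin{equation}\label{occ}
\E\int_0^\infty w_t\,D(\mu_t)f(X_t)\,dt\le\int f\,d\sD_M,\qquad f\ge0 .
\end{equation}

We say that $M$ has the \emph{source} $\nu$, a finite signed measure on $\T^2$, if
\begin{equation}\label{src}
\int\big(\phi(x)-\cL_e\phi(x)\big)M(dx,de)=\int\phi\,d\nu,\qquad\phi\in C^\infty(\T^2).
\end{equation}
In this case $\rho*M$ has the source $\rho*\nu$.

\subsection{The environment process and a criterion for convergence}

Let $\bbP^{x;\theta}$ be the law of $X^{x;\theta}$, and let $X$ be the canonical process. By Hypothesis \ref{H2} these laws form a strong Markov family \cite[Theorem 4.4.2]{EK}. Tightness and uniqueness show that they depend continuously on $x$ and on the field $\mu(\cdot;\theta)$, and hence measurably on $(x,\theta)$.

The \emph{environment process} $\eta_t:=\tau_{X_t}\theta$ is Markov, with semigroup $\mathfrak P_tF(\theta):=\E^{0;\theta}F(\eta_t)$. By uniqueness, $\E^{x;\theta}F(\eta_t)=\mathfrak P_tF(\tau_x\theta)$. A probability density $\Phi$ is \emph{invariant} if $\int\Phi\,\mathfrak P_tF\,dm=\int\Phi F\,dm$ for all bounded measurable $F$ and all $t>0$.

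\begin{proposition}\label{crit}
Fix $\theta$, a spectral measure $\bar\mu$ and points $x_\eps\to x$. Suppose that for all $t>0$ and all $\xi$ in a dense subset of $S$,
\begin{equation}\label{erg}
\lim_{\eps\downarrow0}\E^{x_\eps/\eps;\theta}\Big|\eps^\al\int_0^{t\eps^{-\al}}q_{\mu(\eta_s)}(\xi)\,ds-t\,q_{\bar\mu}(\xi)\Big|=0 .
\end{equation}
Then $X^{\eps,x_\eps;\theta}$ converges in law in $\mathcal D$ to the stable process with spectral measure $\bar\mu$ started at $x$.
\end{proposition}

\begin{proof}
The symbols $q_\mu$ with $|\mu|\le1$ are homogeneous and equicontinuous on $S$, so \eqref{erg} holds for all $\xi\in\R^d$. The process $Y:=X^{\eps,x_\eps;\theta}$ is a controlled stable process with $\mu_t=\mu(Y_t/\eps;\theta)$. Tightness follows from \eqref{exit}, the strong Markov property and Aldous's criterion.

The process $\exp\{i\xi\cdot Y_t+\int_0^tq_{\mu_s}(\xi)\,ds\}$ is a martingale, bounded on bounded time intervals. By \eqref{erg}, the conditional expectation of $e^{i\xi\cdot(Y_t-Y_s)}$ given the past at time $s$ tends to $e^{-(t-s)q_{\bar\mu}(\xi)}$ in $L^1$. This identifies the limits of the finite dimensional distributions.
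\end{proof}

\section{An $L^d$ estimate of occupation times}\label{s3}

The purpose of this section is to prove the following result.

\begin{proposition}\label{avg}
Suppose that $d=2$ or $\al=1$. There is $\kappa\in(0,1/d)$ with the following property. If $X$ is a controlled stable process and $X_0$ has a bounded density $\nu_0$ that vanishes outside $B_1$, then
\[
\E\int_0^\zeta e^{-\Lambda_t}D(\mu_t)f(X_t)\,dt\le C\,\|\nu_0\|_\infty^\kappa\,\|f\|_{L^d(B_1)},\qquad f\ge0 .
\]
\end{proposition}

\subsection{A Lorentzian form}

Let $d=2$. For complex measures $b,b'$ on $S$ define
\[
Q(b,b'):=\iint|e\wedge e'|^\al\,b(de)\,b'(de'),
\]
where $e\wedge e'=e^\perp\cdot e'$ and $e^\perp$ is the rotation of $e$ by a right angle. Note that $Q(\delta_e,\mu)=q_\mu(e^\perp)$.

\begin{lemma}\label{lor}
(i) If $n\ge0$ is a non-zero measure and $Q(b,n)=0$, then $Q(b,\bar b)\le0$.

(ii) $D(\mu)^2\le4Q(\mu,\mu)$ for every $\mu\ge0$.
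\end{lemma}

\begin{proof}
(i) Since $0<\al/2<1$, the binomial series gives
\[
|e\wedge e'|^\al=\big(1-(e\cdot e')^2\big)^{\al/2}=1-\sum_{j\ge1}c_j(e\cdot e')^{2j},\qquad c_j>0,\quad\sum_jc_j=1 .
\]
Each kernel $(e\cdot e')^{2j}$ is positive semidefinite. Hence $Q(b',\bar b')\le0$ whenever $b'(S)=0$. Take $b'=b-zn$ with $z=b(S)/n(S)$. Then
\[
0\ge Q(b',\bar b')=Q(b,\bar b)+|z|^2Q(n,n)\ge Q(b,\bar b).
\]

(ii) For $\xi\in S$ and $s>0$, let $A$ multiply $\xi$ by $1/s$ and $\xi^\perp$ by $s$. Then $|Ae|^\al\le s^\al+s^{-\al}|\xi\cdot e|^\al$. Integrating and minimizing over $s$, we get $D(\mu)^2\le4|\mu|\,q_\mu(\xi)$. Now put $\xi=e^\perp$ and integrate against $\mu(de)$.
\end{proof}

\begin{proposition}\label{quad}
Let $\beta\in(0,1]$ and $\beta<\al$. Suppose that $M$ has a source $\nu\le\nu_0$, where $\nu_0\ge0$ is a bounded function. Then $\sD_M$ has a density, and
\[
\|\sD_M\|_{L^2(\T^2)}^2\le C\,\|\nu_0\|_1^{1+\beta}\,\|\nu_0\|_\infty^{1-\beta}.
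\]
If $\beta=1$, then $\nu_0$ may be any finite non-negative measure, and $\|\nu_0\|_1$ denotes its mass.
\end{proposition}

\begin{proof}
By \eqref{moll} we may mollify. So assume that $M=M(x)\,dx$, where $x\mapsto M(x)$ is smooth in the total variation norm, and that $\nu,\nu_0$ are smooth. By Lemma \ref{lor}(ii) it suffices to bound $\int Q(M(x),M(x))\,dx$.

Let $r\ge0$ be the kernel of $(1+|\partial|^\al)^{-1}$ on the circle. Then $r=\int_0^\infty e^{-t}p_t\,dt$, where the stable densities satisfy $\|p_t\|_1=1$ and $\|p_t\|_\infty\le C(1+t^{-1/\al})$. Since $\beta<\al$, it follows that $r\in L^{1/(1-\beta)}$.

\emph{Step 1: comparison with a process that moves in one direction.} Let $h$ be the convolution of $\nu$ with $r$ in the variable $x_1$, and put $b(x):=M(x)-h(x)\delta_{e_1}$. Both terms satisfy \eqref{src} with the same $\nu$. The Fourier coefficients of $b$ therefore obey
\[
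\int_S(1+|k\cdot e|^\al)\,\hat b(k)(de)=0,\qquad k\in\mathbb Z^2 .
\]
Let $n_0$ be the multiple of arc length for which $Q(\delta_e,n_0)=1$ for all $e$. For $k\ne0$ put $n_k:=n_0+|k|^\al\delta_{k^\perp/|k|}$. The last identity reads $Q(\hat b(k),n_k)=0$. By Lemma \ref{lor}(i) and Parseval's identity, $\int Q(b(x),b(x))\,dx\le0$. Since $Q(\delta_{e_1},\delta_{e_1})=0$, this means that
\begin{equation}\label{cmp}
\int_{\T^2}Q(M(x),M(x))\,dx\le2\int_{\T^2}h(x)\,q_{M(x)}(e_2)\,dx .
\end{equation}

\emph{Step 2: projection on the other direction.} Define
\[
\ell(y):=\int\nu_0(x_1,y)\,dx_1,\qquad w(y):=\int q_{M(x_1,y)}(e_2)\,dx_1 .
\]
By H\"older's inequality,
\[
h(x_1,y)\le\|r\|_{1/(1-\beta)}\,\|\nu_0(\cdot,y)\|_{1/\beta}\le C\,\ell(y)^\beta\,\|\nu_0\|_\infty^{1-\beta}.
\]
Testing \eqref{src} with functions of $x_2$ alone gives $|\partial|^\al w+\int|M(x_1,\cdot)|\,dx_1\le\ell$. Since $q_\mu(e_2)\le|\mu|$, we get $(1+|\partial|^\al)w\le\ell$. Hence $0\le w\le r*\ell$, and so $\|w\|_{1/(1-\beta)}\le C\|\ell\|_1$. The right-hand side of \eqref{cmp} is thus at most
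\[
C\|\nu_0\|_\infty^{1-\beta}\int\ell^\beta w\,dy\le C\|\nu_0\|_\infty^{1-\beta}\,\|\ell\|_1^{1+\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{avg} for $d=2$]
Regard $B_1$ as a subset of $\T^2$. For $T>0$ let
\[
M:=\E\int_0^{T\wedge\zeta}e^{-\Lambda_t}\,\delta_{X_t}\otimes\mu_t\,dt .
\]
By the product rule, the left-hand side of \eqref{src} equals $\E\phi(X_0)-\E[e^{-\Lambda_{T\wedge\zeta}}\phi(X_{T\wedge\zeta})]$. So $M$ has a source $\nu\le\nu_0$. Apply Proposition \ref{quad} with $\beta=\al/2$, then \eqref{occ}, and let $T\to\infty$. This gives the claim with $\kappa=(1-\beta)/2$.
\end{proof}

\subsection{Operators of order one}

For a non-zero real polynomial $P$ on $\R^d$, let $Z_P$ be its real zero set and $n$ the unit normal to $Z_P$. We use Guth's theorem \cite{Gu} in the form given by Carbery and Valdimarsson \cite[Sections 3 and 4]{CV}, rescaled to cubes of side $h$.

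\begin{thm}[Guth]\label{guth}
Let $f_I\ge0$ be numbers indexed by the cubes $I$ of the lattice of side $h$, with only finitely many non-zero. There is a probability measure $\gamma$ on the non-zero polynomials of degree at most $C(\sum_If_I^d)^{1/d}$ such that the seminorms
\[
s_I(v):=h^{1-d}\int\Big(\int_{Z_P\cap I}|v\cdot n|\,d\mathcal H^{d-1}\Big)\gamma(dP)
\]
satisfy $|\{v\in\R^d:|v|\le1,\ s_I(v)\le1\}|\le Cf_I^{-d}$ for every $I$.
\end{thm}

We also use the Remez inequality of Brudnyi and Ganzburg \cite{BG}. If $B$ is a ball, $E\subset B$ is measurable and $\deg P\le N$, then
\begin{equation}\label{remez}
\sup_B|P|\le(4d|B|/|E|)^N\sup_E|P| .
\end{equation}

\begin{proof}[Proof of Proposition \ref{avg} for $\al=1$]
By \eqref{clock} the left-hand side is the integral of $f$ against a finite measure. So it suffices to treat $f\in C(\bar B_1)$ with $f\ge0$ and $\|f\|_d<1$. Put $f_I:=\sup_{I\cap B_1}f$, and $f_I:=0$ if $I$ misses $B_1$. Take $h$ so small that $h^d\sum_If_I^d\le1$.

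Theorem \ref{guth} gives a measure $\gamma$ on polynomials of degree at most $N:=C/h$. By John's theorem, the convex body in that theorem lies in a centred ellipsoid of comparable volume. So there are matrices $A_I$ of determinant one such that $|v|+s_I(v)\ge cf_I|A_Iv|$ for all $v$. Consequently
\begin{equation}\label{vis}
\int_Ss_I(e)\,\mu(de)\ge cf_ID(\mu)-|\mu| .
\end{equation}

Normalize each $P$ by $\sup_{B_2}|P|=1$, and put $v_P:=N^{-1}\log|P|$. Chebyshev's inequality on lines through the origin gives $v_P(x)\le\log^+|x|$. By \eqref{remez},
\[
|\{x\in B_R:v_P(x)<-t\}|\le4d|B_R|e^{-t},\qquad R\ge2,\ t>0 .
\]
Decreasing $h$ beforehand if necessary, choose a smooth probability density $\rho$, supported in $B_1$, with $\rho\ge ch^{-d}$ on $[-h,h]^d$. Define
\[
u:=\int\rho*v_P\,\gamma(dP).
\]
This function is smooth, and the two bounds on $v_P$ show that $|u(x)|=O(\log|x|)$ at infinity. With Jensen's inequality they also give
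\begin{equation}\label{ubd}
u(x)\le\log(1+|x|),\qquad\int_{B_1}e^{-u/2}\,dx\le C .
\end{equation}

On the real line, $-|\partial|\log|t-z|$ equals $\pi\delta_z$ if $z$ is real, and $\pi$ times a Poisson kernel otherwise. Factor $P$ on each line parallel to $e$, discard the non-real roots, and apply the area formula. This yields
\[
\cL_e(\rho*\log|P|)(x)\ge\pi\int_{Z_P}\rho(x-y)\,|e\cdot n(y)|\,\mathcal H^{d-1}(dy).
\]
For $x\in\bar I$ we conclude that $\cL_eu(x)\ge c(Nh)^{-1}s_I(e)\ge c\,s_I(e)$. By \eqref{vis},
\[
L_\mu u\ge cf\,D(\mu)-C|\mu|\qquad\text{on }B_1,\text{ for every }\mu .
\]
Dynkin's formula, \eqref{clock}, \eqref{log} and \eqref{ubd} now give
\[
\E\int_0^\zeta D(\mu_t)f(X_t)\,dt\le C+C\int_{B_1}u^-\,\nu_0\,dx\le C+C\|u^-\|_{L^{2d}(B_1)}\|\nu_0\|_\infty^{1/(2d)}\le C\|\nu_0\|_\infty^{1/(2d)} .
\]
This is the claim with $\kappa=1/(2d)$.
\end{proof}

\section{On the invariant density of the environment process}\label{s4}

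\begin{thm}\label{inv}
Under the assumptions of Theorem \ref{main} there is a unique invariant density $\Phi$. It is positive $m$-a.e., and the measure $\Phi\,dm$ is ergodic.
\end{thm}

\subsection{Existence}

Let $m_T(F):=T^{-1}\int_0^T\int_\Theta\mathfrak P_tF\,dm\,dt$. Fix $0\le F\le1$ and $K\ge1$, and put $R:=KT^{1/\al}$. By stationarity,
\[
m_T(F)=\int_\Theta m(d\theta)\,\frac1{|B_{R/2}|}\int_{B_{R/2}}dx\ \frac1T\,\E^{x;\theta}\int_0^TF(\eta_t)\,dt .
\]
By \eqref{exit}, the process leaves $B_R$ before time $T$ with probability at most $CK^{-\al}$. Up to the exit time we apply Proposition \ref{avg} to $R^{-1}X_{R^\al t}$, with $f(y)=(F/D(\mu))(\tau_{Ry}\theta)$. Only times $t\le K^{-\al}\le1$ occur, so $e^{-\Lambda_t}\ge e^{-1}$. Integrating in $\theta$ and using Jensen's inequality, we obtain
\begin{equation}\label{ui}
m_T(F)\le CK^\al\,\|F/D(\mu)\|_{L^d(m)}+CK^{-\al}.
\end{equation}

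By \eqref{mom} and \eqref{ui}, the probability measures $m_T$ have uniformly integrable densities with respect to $m$. By the Dunford--Pettis theorem these densities have a weak $L^1$ limit $\Phi$ along a sequence $T\to\infty$. The density $\Phi$ is invariant, because $|m_T(\mathfrak P_tF)-m_T(F)|\le2t/T$.

\subsection{Positivity and ergodicity}

\begin{lemma}\label{pos}
Every invariant density $\Phi$ is positive $m$-a.e.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of $\theta$ such that $\Phi(\theta)>0$ and $0$ is a density point of $\{x:\Phi(\tau_x\theta)>0\}$. By the theorems of Lebesgue and Fubini, $\mathcal A$ differs from $\{\Phi>0\}$ by a null set. Invariance gives $\int\Phi\,\mathfrak P_t1_{\mathcal A^c}\,dm=0$. Hence, for a.e.\ $\theta$, the set $E:=\{x:\tau_x\theta\in\mathcal A\}$ has the following properties.
\begin{itemize}
\item $E$ is non-empty, by the ergodic theorem, and each of its points is a density point.
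\item For a.e.\ $x\in E$, the process started at $x$ spends zero time outside $E$.
\end{itemize}
Fix such a $\theta$. It suffices to prove that $|E^c|=0$.

\emph{Step 1: $|\bar E\setminus E|=0$.} Let $x\in E\cap B_R$ and put $\varrho(r):=|E\cap B(x,r)|/|B_r|$ for $r\le1$. Start the process uniformly on $E\cap B(x,r/2)$, and rescale $B(x,r)$ to $B_1$. The rescaled process has $|\mu_t|\le1$, and $D(\mu_t)\ge\delta$ before $\zeta$, where $\delta>0$ depends only on $R$ and $\theta$. By \eqref{exit} we have $\E\int_0^\zeta e^{-t}dt\ge c$. Proposition \ref{avg}, applied to the indicator of the rescaled set $E$, gives
\[
c\delta\le C\varrho(r/2)^{-\kappa}\varrho(r)^{1/d},\qquad\text{that is,}\qquad\varrho(r)\ge c\delta^d\varrho(r/2)^{\kappa d}.
\]
Since $\kappa d<1$ and $\varrho(0+)=1$, iteration yields $\varrho(r)\ge(c\delta^d)^{1/(1-\kappa d)}$ for all $r\le1$. By continuity this bound extends to $x\in\bar E\cap B_R$. So no point of $\bar E$ is a density point of $E^c$, and the claim follows.

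\emph{Step 2: $\bar E=\R^d$.} Start the process with a density that is positive exactly on $E$, and let $G:=\E\int_0^\infty e^{-t}\delta_{X_t}\,dt$. By the second property of $E$ and the right continuity of paths, the support of $G$ is $\bar E$.

Suppose that $\bar E\ne\R^d$. Then there is an open ball $B$ disjoint from $\bar E$, with a point $y\in\partial B\cap\bar E$. The measure $\mu(y;\theta)$ is not carried by a hyperplane. Therefore it charges the set of directions $e$ for which the line $y+\R e$ meets $B$. So there is $0\le\phi\in C_c^\infty(B)$ with $L^\theta\phi(y)>0$.

The function $L^\theta\phi$ is continuous, and it is non-negative on $\bar E$. Hence $\int L^\theta\phi\,dG>0$. But Dynkin's formula gives $\int L^\theta\phi\,dG=\int\phi\,dG-\E\phi(X_0)=0$, a contradiction.
\end{proof}

If $\mathcal B$ is an invariant set with $0<\int_{\mathcal B}\Phi\,dm<1$, then a multiple of $1_{\mathcal B}\Phi$ is an invariant density. This contradicts Lemma \ref{pos}, so $\Phi\,dm$ is ergodic. Two equivalent ergodic measures coincide, so $\Phi$ is unique. This proves Theorem \ref{inv}.

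\subsection{Proof of Theorem \ref{main}}

The measures $\Phi\,dm$ and $m$ are equivalent. By Birkhoff's theorem and bounded convergence, every bounded measurable $F$ satisfies
\begin{equation}\label{birk}
F_T(\theta):=\E^{0;\theta}\Big|\frac1T\int_0^TF(\eta_s)\,ds-\int F\Phi\,dm\Big|\longrightarrow0\quad\text{as }T\to\infty,\text{ for a.e.\ }\theta .
\end{equation}
Apply this to $F=q_\mu(\xi)$ for $\xi$ in a countable dense subset of $S$, and use Proposition \ref{crit} with $x_\eps=0$. The limit is non-degenerate, because $q_{\bar\mu}(\xi)=\int q_\mu(\xi)\Phi\,dm>0$ for $\xi\ne0$. \qed

\section{The Aleksandrov estimate in the plane}\label{s5}

Throughout this section $d=2$.

\subsection{From bounded sources to arbitrary sources}

For $\al\le1$, Proposition \ref{quad} does not cover a point source. We turn it into a barrier by duality, and then truncate the barrier.

\begin{lemma}\label{barrier}
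Let $0<\beta<\al\le1$. There is a constant $C_1$ with the following property. Let $E\subset\T^2$ be compact, let $\varrho>0$ with $|E|\le\varrho$, and put $k:=C_1\varrho^{\beta/2}$. Then there is $u\in C^\infty(\T^2)$ such that
\[
u\le k,\qquad|\{u\le-k\}|\le\varrho/2,\qquad L_\mu u\ge D(\mu)1_E+(u-k)|\mu|\quad\text{for every }\mu .
\]
\end{lemma}

\begin{proof}
Choose a continuous $f$ with $1_E\le f\le1$ and $\|f\|_2^2\le2\varrho$. Let $\mathcal G$ be the convex set of functions
\[
g(x,e)=\sum_i\chi_i(x)|A_ie|^\al,
\]
where $(\chi_i)$ is a finite continuous partition of unity on $\T^2$ and $\det A_i=1$. For every $M$,
\begin{equation}\label{infg}
\inf_{g\in\mathcal G}\int fg\,dM=\int f\,d\sD_M .
\end{equation}
Indeed, for finite Borel partitions this follows from the definition of $\sD_M$, and those can be approximated in $L^1(|M|)$ by continuous partitions of unity.

Let $\mathcal U$ be the convex set of sums $u_1+u_2$ of smooth functions with $\|u_1\|_\infty\le k/2$ and $\|u_2\|_1\le k\varrho/4$. Every $u\in\mathcal U$ satisfies $|\{u\le-k\}|\le\varrho/2$. We claim that for some $u\in\mathcal U$ and $g\in\mathcal G$,
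\begin{equation}\label{strict}
\cL_eu-u-fg>-k\qquad\text{on }\T^2\times S .
\end{equation}

Suppose not. Then the functions on the left form a convex set that misses the open convex subset $\{F:\min F>-k\}$ of $C(\T^2\times S)$. By the Hahn--Banach theorem and \eqref{infg}, there is a probability measure $M$ such that
\[
k+\int(\cL_eu-u)\,dM\le J:=\int f\,d\sD_M\qquad\text{for all }u\in\mathcal U .
\]
In particular $0<J\le1$. The set $\mathcal U$ is symmetric, so $M$ has a source $\nu$ that is a function, with $\|\nu\|_1\le2J/k$ and $\|\nu\|_\infty\le4J/(k\varrho)$. Proposition \ref{quad} with $\nu_0=|\nu|$ gives
\[
J\le\|f\|_2\|\sD_M\|_2\le C\varrho^{1/2}\,\frac Jk\,\varrho^{-(1-\beta)/2}=\frac C{C_1}J .
\]
This is impossible if $C_1$ is large, so \eqref{strict} holds.

At a maximum point of $u$ we have $\cL_eu\le0$, so \eqref{strict} gives $u\le k$. Integrating \eqref{strict} against $\mu$ gives the last assertion, because $\int g(x,e)\,\mu(de)\ge D(\mu)$.
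\end{proof}

\begin{proposition}\label{point}
Let $p$ be admissible. If $M$ has a source $\nu\ge0$, then
\[
\int f\,d\sD_M\le C\,\nu(\T^2)\,\|f\|_p,\qquad f\ge0 .
\]
\end{proposition}

\begin{proof}
For $\al>1$ this is Proposition \ref{quad} with $\beta=1$. Let $\al\le1$ and choose $\beta$ with $2/p<\beta<\al$. By \eqref{moll} we may assume that $|M|$ has a bounded density. We may also assume that $\nu(\T^2)=1$. Taking $\phi=1$ in \eqref{src} then gives $|M|(\T^2)=1$.

Let $E,\varrho,k,u$ be as in Lemma \ref{barrier}. Take a smooth convex function $\Psi$ with $\Psi=0$ on $(-\infty,-2k]$ and $\Psi'=1$ on $[-k,\infty)$. Then $0\le\Psi(u)\le3k$. By convexity,
\[
L_\mu\Psi(u)\ge\Psi'(u)L_\mu u\ge D(\mu)1_{E\cap\{u>-k\}}-3k|\mu| .
\]
Since $\nu\ge0$, equation \eqref{src} gives $\int\cL_e\Psi(u)\,dM\le3k$. Therefore
\[
\sD_M(E)\le6C_1\varrho^{\beta/2}+\sD_M(E'),\qquad E':=E\cap\{u\le-k\}.
\]
The set $E'$ is compact and $|E'|\le\varrho/2$, so we can iterate. The remainders tend to zero, because $\sD_M\le|M|$ has a bounded density. We get $\sD_M(E)\le C|E|^{\beta/2}$ for compact sets, and by regularity for all Borel sets. If $\|f\|_p=1$, it follows that
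\[
\int f\,d\sD_M=\int_0^\infty\sD_M(\{f>s\})\,ds\le1+C\int_1^\infty s^{-p\beta/2}\,ds\le C .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{aleks}}

The necessity of the condition on $p$ is shown in Appendix \ref{a1}. Let $p$ be admissible. By \eqref{aff} and a translation we may take $\mathcal E=B_1$, which we regard as a subset of $\T^2$.

Fix $T>0$ and put $M_1:=\E\int_0^{T\wedge\zeta}\delta_{X_t}\otimes\mu_t\,dt$. Let $\pi_0$ and $\pi_1$ be the laws of $X_0$ and $X_{T\wedge\zeta}$ on $\T^2$. By Dynkin's formula, $M_1$ has the source $\pi_0+|M_1|-\pi_1$.

Let $\varsigma$ be the uniform probability measure on $S$. The measure $M_2:=\big((1-L_\varsigma)^{-1}\pi_1\big)\otimes\varsigma$ is non-negative and has the source $\pi_1$. Hence $M_1+M_2$ has the non-negative source $\pi_0+|M_1|$, whose mass is at most $C$ by \eqref{clock}. Apply Proposition \ref{point} to $M_1+M_2$, use \eqref{occ} for $M_1$, and let $T\to\infty$. \qed

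\begin{corollary}\label{abp}
Let $p$ be admissible and let $U$ be an open subset of an ellipse $\mathcal E$. Let $\mu(x)$ be measurable, with $D(\mu(x))>0$ on $U$. Suppose that $u\in C_b(\R^2)\cap C^2(U)$ satisfies $u\le0$ outside $U$ and $L_{\mu(x)}u(x)\ge-f(x)$ in $U$, where $f\ge0$. Then
\[
\sup u\le C|\mathcal E|^{\al/2-1/p}\,\|f/D(\mu)\|_{L^p(U)} .
\]
\end{corollary}

\begin{proof}
Fix $\delta>0$. Choose a lower semicontinuous $g>f/D(\mu)$ on $U$ with $\|g\|_p\le\|f/D(\mu)\|_p+\delta$. The set $\{u\ge\delta\}$ is a compact subset of $U$. It is covered by finitely many open sets $V_i\subset U$ on which $L_{\mu_i}u>-D(\mu_i)g$, where $\mu_i=\mu(x_i)$ for suitable points $x_i$. Let $r$ be a Lebesgue number of this cover.

From the current position $y$, run the L\'evy process generated by $L_{\mu_i}$, where $B(y,r)\subset V_i$, until it leaves $B(y,r)$. Then repeat, and stop on leaving $\{u>\delta\}$. This defines a controlled stable process, and its exit time is finite by \eqref{clock} and scaling. Dynkin's formula and \eqref{AK} give $\sup u\le\delta+C|\mathcal E|^{\al/2-1/p}\|g\|_p$. Let $\delta\downarrow0$.
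\end{proof}

\subsection{Proof of Theorem \ref{unif}}

Since $p\ge2$, Theorem \ref{inv} applies. Let $0\le F\le1$ and $\bar F:=\int F\Phi\,dm$, and let $F_n$ be as in \eqref{birk}. The integral $\int_0^TF(\eta_s)\,ds$ differs by at most $n$ from $\int_0^Tn^{-1}\int_s^{s+n}F(\eta_r)\,dr\,ds$. So the Markov property gives
\[
\E^{x;\theta}\Big|\frac1T\int_0^TF(\eta_s)\,ds-\bar F\Big|\le\frac nT+\frac1T\,\E^{x;\theta}\int_0^TF_n(\eta_s)\,ds .
\]
Let $K\ge1$, $|x|\le KT^{1/\al}$ and $B:=B_{2KT^{1/\al}}$. By \eqref{AK} and \eqref{exit}, the last term is at most
\[
CK^\al\Big(\frac1{|B|}\int_B\big(F_n/D(\mu)\big)^p(\tau_y\theta)\,dy\Big)^{1/p}+CK^{-\al}.
\]
By the spatial ergodic theorem, for a.e.\ $\theta$ and all $n$ and $K$, this tends to $CK^\al\|F_n/D(\mu)\|_{L^p(m)}+CK^{-\al}$ as $T\to\infty$. The norm tends to zero as $n\to\infty$, by \eqref{birk} and dominated convergence. Finally let $K\to\infty$. For a.e.\ $\theta$ and every $K_0$ we obtain
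\[
\lim_{T\to\infty}\ \sup_{|x|\le K_0T^{1/\al}}\E^{x;\theta}\Big|\frac1T\int_0^TF(\eta_s)\,ds-\bar F\Big|=0 .
\]
Taking $F=q_\mu(\xi)$ for countably many $\xi\in S$, we get \eqref{erg} for all bounded families $x_\eps$ at once. Proposition \ref{crit} completes the proof. \qed

\appendix

\section{Optimality of the exponents}

By Hadamard's inequality and the inequality of arithmetic and geometric means,
\begin{equation}\label{diag}
D\Big(\sum_{i=1}^da_i\delta_{e_i}\Big)=d\,(a_1\cdots a_d)^{1/d}.
\end{equation}

\subsection{Necessity in Theorem \ref{aleks}}\label{a1}

The Green function of the unit disc for the rotation invariant stable process, with pole at the origin, is comparable to $|x|^{\al-2}$ near the origin. It lies in the dual of $L^p$ only if $p>2/\al$. This settles the case $\al\le1$.

Let $\al>1$, and let $Z^1,Z^2$ be independent standard symmetric stable processes on $\R$, started at $0$. For small $w>0$ put
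\[
\ell_t:=\frac1w\int_0^t1_{\{|Z^1_s|<w\}}\,ds,\qquad X_t:=(Z^1_t,Z^2_{\ell_t}).
\]
This is a controlled stable process with $\mu_t=\delta_{e_1}+w^{-1}1_{\{|Z^1_t|<w\}}\delta_{e_2}$. For $f=1_{\{|x_1|<w\}}$ and $\mathcal E=B_1$, the left-hand side of \eqref{AK} equals $2w^{1/2}\,\E\ell_\zeta$, by \eqref{diag}.

Let $\zeta_i$ be the exit time of $Z^i$ from $(-1/2,1/2)$. Then $\ell_\zeta\ge\min(\ell_{\zeta_1},\zeta_2)$. As $w\downarrow0$, the variable $\ell_{\zeta_1}$ tends to twice the local time of $Z^1$ at zero up to time $\zeta_1$. This local time is positive because $\al>1$. By Fatou's lemma, $\E\ell_\zeta\ge c$ for small $w$. So \eqref{AK} forces $w^{1/2}\le Cw^{1/p}$, that is, $p\ge2$.

\subsection{Proof of Proposition \ref{opt}}

Given i.i.d.\ variables $(\xi_z)_{z\in\mathbb Z^j}$ with values in $(0,1]$, we form the field
\[
a(y):=\sum_z\xi_z\,\chi(y+U-z),\qquad y\in\R^j .
\]
Here $U$ is uniform on $[0,1)^j$ and independent of the $\xi_z$. The function $\chi\in C_c^\infty(\R^j)$ is non-negative, equals one on $B_{1/4}$, and its integer translates sum to one. The field $a$ is smooth, positive, stationary and ergodic, and $a(0)$ has the same finite negative moments as $\xi_0$. Both media below come from stochastic equations with bounded, locally Lipschitz coefficients, so Hypotheses \ref{H1} and \ref{H2} hold.

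(i) Take $j=1$ and $\xi_0$ uniform on $(0,1/d)$. Let $a_1,\dots,a_d$ be independent copies of $a$, and put $\mu(x):=\sum_ia_i(x_i)\delta_{e_i}$. This field is ergodic. By \eqref{diag}, $D(\mu)^{-p}$ is integrable for all $p<d$.

Each coordinate of the process is a time change $Z_{\gamma_t}$ of a standard stable process, where $\int_0^{\gamma_t}a_i(Z_s)^{-1}ds=t$. The law of $a_i$ is invariant and ergodic for the field seen from $Z$, and $1/a_i(0)$ is not integrable. By Birkhoff's theorem $\gamma_t/t\to0$ almost surely. By the scaling of $Z$, it follows that $\sup_{s\le t}\eps|Z_{\gamma_{s\eps^{-\al}}}|\to0$ in probability, for a.e.\ $\theta$.

(ii) Take $j=2$ and $p<p'<2/\al$. Let $\xi_0$ have the distribution function $s^{p'}$ on $(0,1]$, and put $\mu(x):=a(x)\varsigma$. Then $D(\mu)^{-p}$ is integrable. Choose $\al'>\al$ and $b<1$ with $\al'p'<2b$.

The probability that no site $z$ with $|z|\le\eps^{-b}$ has $\xi_z\le\eps^{\al'}$ is at most $\exp(-c\eps^{\al'p'-2b})$. By the Borel--Cantelli lemma, almost surely such a site $z_\eps$ exists for all small $\eps$ of the form $2^{-n}$. Put $x_\eps:=\eps(z_\eps-U)$, so that $x_\eps\to0$. By \eqref{exit}, the process started at $x_\eps/\eps$ moves a distance $1/4$ before time $t\eps^{-\al}$ with probability at most $Ct\eps^{\al'-\al}$. Hence $X^{\eps,x_\eps;\theta}$ tends to the zero process along this sequence. \qed

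\end{document}
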